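\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{How Far Particle Statistics Can Go in Quantum State Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beam splitters and particle counters discriminate certain two-qubit states optimally, and it was conjectured in 2003 that they do so for $N$ qubits. We show that this fails for every $N\geq4$, and then determine what particle statistics can achieve. For fermions we find the exact error exponent for telling $N$ aligned particles from $N$ copies of any mixed state, optimized over all passive networks with feed-forward. It is a Bethe free energy of the spectrum. It equals the unrestricted quantum optimum if and only if the largest eigenvalue is at least $1/2$, which includes every qubit state. Against orthogonal noise we find the exact fermionic optimum for every $N$. Every balanced multiport attains it, whereas bosons in balanced networks do exponentially worse when the noise probability exceeds $1/2$.
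\end{abstract}

\maketitle

\section{A Conjecture is Left Open}

Two identical particles that meet at a beam splitter compare their internal states without interacting. Omar \cite{omar} argued that this makes particle statistics a resource, and gave three examples: entanglement transfer \cite{transfer}, entanglement concentration \cite{concentration} and state discrimination \cite{bose}. The claim that the resource can be \emph{optimal} rests on the last of these, whose general form is the following.\\

\textbf{Discrimination task} --- \emph{$N\geq2$ identical particles arrive, one in each of $N$ paths. With equal probabilities, their internal state is either \emph{aligned}, that is $|\psi\rangle^{\otimes N}$ for a uniformly random $|\psi\rangle$, or a given alternative. Decide which in a single shot.}\\

If the alternative is $N$ maximally mixed qubits, the least error probability allowed by quantum mechanics \cite{helstrom} is
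\begin{equation}\label{helstrom}
P_H=\frac{N+1}{2^{N+1}}.
\end{equation}
Bose, Ekert, Omar, Paunkovi\'c and Vedral \cite{bose} reached this value with two fermions, two bosons and three fermions. They proposed that the pattern continues.\\

\textbf{Multiport Conjecture} --- \emph{For every $N$, and for both fermions and bosons, a multiport beam splitter followed by particle counting attains $P_H$.}\\

They also asked which other states can be discriminated optimally in this way, and whether fermions and bosons remain equally good when $N$ is large.

Much has been learned since. The suppression laws of Fourier multiports are known \cite{lim,tichy}. Hadamard interferometers optimally test one state against $N-1$ copies of another \cite{chabaud}, and Fourier interferometers certify the indistinguishability of photons from an optimal number of repeated runs \cite{robbio}. Without restrictions on the apparatus, the best test of whether $N$ states are equal is the projection on the symmetric subspace \cite{kada,buhrman}. Closest to our problem are Refs.~\cite{stanisic,viggianiello}, which optimize the interferometer itself, largely numerically and for fewer than ten photons. To our knowledge, the optimal rate at which the single-shot error falls with $N$ has not been found for passive networks, for either kind of particle.

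We will prove that:
\begin{itemize}
\item The conjecture holds only for $N\leq3$, although fermions come within a factor of about $N/6$ of the exponentially small value (\ref{helstrom});
\item For fermions, the optimal error exponent against any alternative $\rho^{\otimes N}$ is an explicit function of the spectrum of $\rho$. It is reached by one static multiport, and no feed-forward improves it;
\item Against orthogonal noise, balanced fermionic multiports are exactly optimal for every $N$. For strong noise they are exponentially better than any balanced bosonic network.
\end{itemize}

\section{Paths and Counts}

We first fix what it means to use only statistics.\\

\textbf{Networks} --- \emph{A \emph{network} is a sequence of passive linear transformations of the paths, the same for all internal states, and of measurements that absorb and count the particles in a path without resolving their internal states. It may use any number of empty auxiliary paths, but no auxiliary particles. It is \emph{static} if all counting is done at the end, and \emph{adaptive} if its settings may depend on earlier counts.}\\

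A static network is an $M\times N$ matrix $U$ with orthonormal columns. We call it an \emph{$N$-port} if $M=N$, and \emph{balanced} if $|U_{mi}|$ does not depend on the input $i$. The Fourier multiport is a balanced $N$-port.

List the output ports of the $N$ particles in random order, $\mathbf m=(m_1,\dots,m_N)$. Let $V$ be the $N\times N$ matrix whose row $t$ is row $m_t$ of $U$, and $V_{T,S}$ its submatrix with rows $T$ and columns $S$. Write $\Phi=\det$ for fermions and $\Phi=\per$ for bosons. Aligned particles give
\begin{equation}\label{p0}
p_0(\mathbf m)=|\Phi(V)|^2/N!,
\end{equation}
whatever $|\psi\rangle$ is. Now split the inputs into classes $S_1,S_2,\dots$, with one internal state for each class and orthogonal states for different classes. The classes scatter independently, so $\mathbf m$ has probability
\begin{equation}\label{pS}
\frac1{N!}\sum_{T_1,T_2,\dots}\ \prod_a|\Phi(V_{T_a,S_a})|^2 ,
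\end{equation}
where the sum runs over partitions of the rows with $|T_a|=|S_a|$.

If the alternative gives the distribution $p_1$, the best decision rule has error probability $\frac12\sum\min(p_0,p_1)$. In particular,
\begin{equation}\label{dominate}
p_1\geq\beta p_0\ \text{ pointwise}\quad\Longrightarrow\quad \text{error}\geq\beta/2 .
\end{equation}

A counted path takes no further part in the evolution. A complete history of an adaptive network therefore has the same probability as the corresponding counts in a static network, namely the one with the settings chosen along that history. Hence an inequality $p_1\geq\beta p_0$ that holds for every matrix $V$ bounds all adaptive networks as well.

\subsection{The End of Exact Optimality}

\textbf{Three-Particle Theorem} --- \emph{For fermions and for bosons, a static network attaining $P_H$ exists if and only if $N\leq3$.}\\

\emph{Proof.} Maximally mixed qubits give $p_1=2^{-N}\sum_Sp_S$, where $p_S$ is (\ref{pS}) for the classes $S,S^c$. Let $|S|=k$. The Laplace expansion reads
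\[
\Phi(V)=\sum_{|T|=k}L_{S,T},\qquad L_{S,T}=\pm\Phi(V_{T,S})\Phi(V_{T^c,S^c}),
\]
and $p_S=\sum_T|L_{S,T}|^2/N!$. By the Cauchy--Schwarz inequality $p_S\geq p_0/\binom Nk$, and so $p_1\geq(N+1)2^{-N}p_0$. Since $(N+1)2^{-N}<1$, the error equals $P_H$ precisely when equality holds for every list with $\Phi(V)\neq0$. This is the condition
\begin{equation}\label{flat}
L_{S,T}\,\overline{\Phi(V)}=|\Phi(V)|^2\Big/\binom Nk
\end{equation}
for all $\mathbf m$, $k$, $S$ and $T$.

Assume (\ref{flat}). Take $T=\{1,\dots,k\}$, expand $\Phi(V)=\sum_{S'}L_{S',T}$ on the left, and sum over $m_{k+1},\dots,m_N$. As the columns of $U$ are orthonormal, only $S'=S$ survives, and the left side becomes $(N-k)!\,|\Phi(V_{T,S})|^2$. The right side does not depend on $S$. Thus, for any $k$ ports, $|\Phi(V_{T,S})|$ is independent of $S$.

For $k=1$ this says that $U$ is balanced. Choose two linearly independent rows $v,v'$ of $U$. The numbers $z_i=v_i/v_i'$ lie on a circle centred at zero and are not all equal. For $k=2$ we learn that $|z_i-z_j|$ (fermions) or $|z_i+z_j|$ (bosons) is the same for all $i\neq j$. On such a circle the two conditions are equivalent. So we have $N$ distinct equidistant points in the plane, and $N\leq3$.

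For the converse, only three bosons are not covered by Ref.~\cite{bose}. Take the Fourier three-port. It suffices to check $k=1$, since $k=2$ involves the same products. If all three ports coincide, $V$ has rank one and (\ref{flat}) holds. If exactly two coincide, $\per V=0$ by orthogonality of the rows. If all differ, a cyclic shift of the rows multiplies the columns by phases whose product is $1$, so the three $L_{S,T}$ are equal. $\square$

\section{Purity and Antibunching}

Exact optimality is lost, but the error may still fall at the optimal rate. Let the alternative be $\rho^{\otimes N}$, for a mixed state $\rho$ in finite dimension with nonzero eigenvalues $r_1\geq\dots\geq r_d$.

Without restrictions on the measurement, the error exponent is $-\ln r_1$. Indeed, the averaged aligned state is the symmetric projector divided by its rank $\Delta$, which is polynomial in $N$. It commutes with $\rho^{\otimes N}$, so the Helstrom error lies between $\frac12\min(\Delta^{-1},r_1^N)$ and $\frac12\Delta r_1^N$.

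To describe what statistics alone can do, define on probability vectors $x=(x_1,\dots,x_d)$
\begin{equation}\label{F}
F(x)=\sum_{a=1}^d\Big[x_a\ln\frac{x_a}{r_a}-(1-x_a)\ln(1-x_a)\Big].
\end{equation}
This is the contribution of one row to the Bethe free energy of a permanent, and it is convex \cite{vontobel}. Let $E(\rho)$ be its minimum, and $E_N$ its minimum over vectors whose entries are multiples of $1/N$. Our main result is the following.\\

\textbf{Exponent Theorem} --- \emph{Let $P_N$ be the infimum of the error probability over all fermionic networks, adaptive or not. Then
\begin{equation}\label{main}
(N+1)^{-d}\leq2P_N\,e^{NE_N}\leq(N+1)^{d(d+3)/2},
\end{equation}
and so $-\frac1N\ln P_N\to E(\rho)$. The upper bound is reached by a static $N$-port, with the rule: answer ``aligned'' if and only if every port receives one particle. Moreover:}
\begin{itemize}
\item \emph{$E(\rho)=-\ln r_1$ if $r_1\geq\frac12$, and $E(\rho)<-\ln r_1$ otherwise;}
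\item \emph{$E(\rho)\leq1$ always, and $E(\rho)=(d-1)\ln\frac d{d-1}$ for $d$ equal eigenvalues;}
\item \emph{for maximally mixed qubits,
\begin{equation}\label{qubit}
P_H\leq P_N\leq\frac{(N+2)(N+3)}{6\cdot2^{N+1}} .
\end{equation}}
\end{itemize}

Fermionic statistics thus has the optimal exponent for every qubit state. For maximally mixed qutrits it gives $2\ln\frac32$ instead of $\ln3$. The theorem also applies to the entanglement test of Ref.~\cite{bose}, in which one party interferes its halves of $N$ copies of a pure state. The $r_a$ are then the Schmidt weights.

\subsection{What No Network Can Beat}

A polynomial with real coefficients is \emph{stable} if it has no zero at which all variables have positive imaginary part. We use a theorem of Anari and Oveis Gharan \cite[Theorem 1.1]{anari}. Let $p,q$ be multilinear stable polynomials in $n$ variables, with nonnegative coefficients $p_\kappa,q_\kappa$. Then for every $\alpha\in[0,1]^n$,
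\begin{equation}\label{AO}
\sum_\kappa p_\kappa q_\kappa\geq(1-\alpha)^{1-\alpha}\inf_{y,z>0}\frac{p(y)}{y^\alpha}\,\frac{q(z)}{(z/\alpha)^\alpha},
\end{equation}
where $y^\alpha=\prod_iy_i^{\alpha_i}$ and $0^0=1$. Our choice of $p$ and $q$ below is modelled on their derivation of Schrijver's inequality.\\

\textbf{Antibunching Inequality} --- \emph{For every complex $N\times N$ matrix $V$, and every partition of its columns into classes $S_a$ of sizes $\mu_a$,
\begin{equation}\label{anti}
\sum_{T_1,T_2,\dots}\prod_a|\det V_{T_a,S_a}|^2\geq|\det V|^2\prod_a\Big(1-\frac{\mu_a}N\Big)^{N-\mu_a}.
\end{equation}}

\emph{Proof.} Discard empty classes. One class is trivial, so assume there are at least two. By continuity we may assume that no minor of $V$ vanishes. Let $V_a$ consist of the columns in $S_a$, and put
\[
g_a(y)=\det\big(V_a^\dagger\diag(y)V_a\big)=\sum_{|T|=\mu_a}|\det V_{T,S_a}|^2\prod_{t\in T}y_t .
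\]
This polynomial is multilinear. It is stable because the matrix has positive definite imaginary part when all $\operatorname{Im}y_t>0$. The matrices $V_a^\dagger\diag(y)V_a$ are the diagonal blocks of $V^\dagger\diag(y)V$. Fischer's inequality therefore gives, for $y>0$,
\begin{equation}\label{fischer}
G(y):=\frac{\prod_ag_a(y)}{\prod_ty_t}\geq|\det V|^2 .
\end{equation}

The function $G$ is homogeneous of degree zero and has nonnegative coefficients. It contains each monomial $y_s/y_t$: take a partition with $t\in T_1$ and $s\in T_2$, and replace $t$ by $s$ in $T_1$. Hence $G$ attains its minimum at some $y^*>0$. Define
\[
\alpha_{at}=y_t\,\partial_t\ln g_a(y)\big|_{y=y^*}\in[0,1].
\]
Homogeneity gives $\sum_t\alpha_{at}=\mu_a$, and stationarity gives $\sum_a\alpha_{at}=1$. Since $\ln g_a$ is convex in the variables $\ln y_t$, the point $y^*$ also minimizes $g_a(y)/\prod_ty_t^{\alpha_{at}}$ for each $a$. The product of these minima is $G(y^*)$.

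Now introduce a separate variable for each pair $(a,t)$, and apply (\ref{AO}) to
\[
p(y)=\prod_ag_a(y_{a1},\dots,y_{aN}),\qquad q(z)=\prod_t\sum_az_{at}.
\]
The left side of (\ref{AO}) is the left side of (\ref{anti}). We have just shown that $p(y)/y^\alpha\geq G(y^*)\geq|\det V|^2$. The weighted arithmetic--geometric mean inequality gives $q(z)\geq(z/\alpha)^\alpha$. Finally, convexity of $(1-\alpha)\ln(1-\alpha)$ gives
\[
\prod_t(1-\alpha_{at})^{1-\alpha_{at}}\geq(1-\mu_a/N)^{N-\mu_a}.\qquad\square
\]

\emph{Proof of the lower bound in (\ref{main}).} Write $M(\mu)=N!/\prod_a\mu_a!$ and $x=\mu/N$. We will use the standard estimates
\begin{equation}\label{types}
(N+1)^{-d}\leq M(\mu)\prod_ax_a^{\mu_a}\leq1 .
\end{equation}
The state $\rho^{\otimes N}$ is a mixture of assignments of eigenvectors to the inputs. By (\ref{pS}) and (\ref{anti}), every outcome satisfies $p_1\geq\beta p_0$ with
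\[
\beta=\sum_\mu M(\mu)\prod_ar_a^{\mu_a}(1-x_a)^{N-\mu_a}\geq\frac{e^{-NE_N}}{(N+1)^d}.
\]
Now apply (\ref{dominate}). $\square$

\subsection{What a Random Multiport Achieves}

\emph{Proof of the upper bounds in (\ref{main}) and (\ref{qubit}).} Aligned fermions leave any $N$-port one per port, by the exclusion principle. The error of our rule is thus half the probability that $\rho^{\otimes N}$ does the same. This outcome acts on the internal states as
\[
K_U=\sum_{\sigma}\sgn(\sigma)\prod_iU_{\sigma(i),i}\;R_\sigma ,
\]
where $R_\sigma$ permutes the tensor factors.

We average over Haar-random $U$, as has been done for other multiparticle scattering probabilities \cite{urbina,shchesnovich}. The mean of $\prod_iU_{\sigma(i),i}\overline{U_{\tau(i),i}}$ is $\mathrm{Wg}(\tau^{-1}\sigma)$, where \cite{collins}
\[
\mathrm{Wg}(\pi)=\frac1{N!}\sum_{\lambda\vdash N}\frac{\chi_\lambda(1)\chi_\lambda(\pi)}{\prod_{(a,j)\in\lambda}(N+j-a)} .
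\]
Here $(a,j)$ is the box in row $a$ and column $j$ of the Young diagram $\lambda$. Let $\Pi_\lambda=\frac{\chi_\lambda(1)}{N!}\sum_\pi\chi_\lambda(\pi)R_\pi$ be the isotypic projectors. Multiplying a character by the sign transposes its diagram, so
\begin{gather}
\mathbb E\,K_U^\dagger K_U=N!\sum_\pi\sgn(\pi)\mathrm{Wg}(\pi)R_\pi=\sum_\lambda e_\lambda\Pi_\lambda,\nonumber\\
e_\lambda=\frac{N!}{\prod_{(a,j)\in\lambda}(N+a-j)} .\label{elambda}
\end{gather}

Only diagrams with at most $d$ rows contribute, and for them \cite{christandl}
\[
\Tr(\Pi_\lambda\rho^{\otimes N})\leq(N+1)^{d(d-1)/2}M(\lambda)\prod_ar_a^{\lambda_a}.
\]
Put $x=\lambda/N$. We have $N+a-j\geq N+1-j$ and $\binom N{\lambda_a}x_a^{\lambda_a}(1-x_a)^{N-\lambda_a}\geq1/(N+1)$. Together with (\ref{types}), these give
\[
e_\lambda\leq\frac{M(\lambda)}{\prod_a\binom N{\lambda_a}}\leq(N+1)^d\prod_a(1-x_a)^{N-\lambda_a}.
\]
Each of the at most $(N+1)^d$ diagrams therefore contributes at most $(N+1)^{d(d+1)/2}e^{-NF(x)}$. Some $U$ does at least as well as the average, which proves (\ref{main}). Continuity of $F$ gives $E_N\to E(\rho)$.

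For qubits, $\lambda=(N-k,k)$ and $e_\lambda=1/\binom{N+1}k$. The rank of $\Pi_\lambda$ is $\binom{N+1}k(N+1-2k)^2/(N+1)$. The mean antibunching probability of maximally mixed qubits is then
\[
\frac{2^{-N}}{N+1}\sum_{0\leq k\leq N/2}(N+1-2k)^2=\frac{(N+2)(N+3)}{6\cdot2^N},
\]
which proves (\ref{qubit}). $\square$\\

The multiport need not depend on $\rho$. Let $e_\lambda(U)\geq0$ be the normalized trace of $K_U^\dagger K_U$ in the irreducible representation $\lambda$. The antibunching probability is $\sum_\lambda e_\lambda(U)\Tr(\Pi_\lambda\rho^{\otimes N})$, and $e_\lambda(U)$ has mean $e_\lambda$. For some $U$, the sum $\sum_\lambda e_\lambda(U)/e_\lambda$ is at most the number of partitions of $N$, which is $e^{O(\sqrt N)}$. One sequence of multiports thus attains $E(\rho)$ for all $\rho$ in all dimensions.

\subsection{The Threshold at One Half}

\emph{Proof of the remaining claims.} The function $\varphi(x)=-(1-x)\ln(1-x)$ is concave and vanishes at zero, so it is subadditive. Apply this and the log-sum inequality to the terms $a\geq2$ of (\ref{F}). The entropy terms cancel, leaving
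\[
F(x)\geq-x_1\ln r_1-(1-x_1)\ln(1-r_1).
\]
If $r_1\geq\frac12$, the right side is at least $-\ln r_1=F(1,0,\dots,0)$.

If $r_1<\frac12$, take $x_1=1-\epsilon$ and $x_a=\epsilon r_a/(1-r_1)$ for $a\geq2$. Then
\[
F(x)=-\ln r_1+\epsilon\ln\frac{r_1}{1-r_1}+O(\epsilon^2),
\]
which is less than $-\ln r_1$ for small $\epsilon>0$.

Next, $E(\rho)\leq F(r)=\sum_a\varphi(r_a)\leq1$, because $\varphi(x)\leq x$. For equal eigenvalues $F$ is convex and symmetric, so its minimum is at the uniform vector. $\square$

\section{Fermions and Bosons}

To compare the two statistics we use a standard model of imperfect particle sources, the orthogonal bad bit model \cite{sparrow,sanz}.\\

\textbf{Orthogonal noise} --- \emph{Each particle independently keeps the common internal state with probability $r$. Otherwise it is \emph{bad}: its state is orthogonal to those of all the other particles.}\\

The case $r=0$ is that of fully distinguishable particles. Write
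\[
w_k=\binom Nkr^{N-k}(1-r)^k,\qquad\theta_k=w_k\frac{k!}{N^k}.
\]
For fermions the problem can now be solved exactly.\\

\textbf{Balanced Multiport Theorem} --- \emph{For every $N$ and $r$, the least error probability of a fermionic network against orthogonal noise is
\[
P^F=\frac12\sum_{k=0}^N\theta_k .
\]
Every balanced $N$-port attains it.}\\

\emph{Proof.} Suppose $k$ particles are bad. In a balanced $N$-port the good fermions leave exactly $k$ ports empty. The bad ones land independently and uniformly, and fill those ports with probability $k!/N^k$. The antibunching rule therefore has error $P^F$.

For the converse, let $S$ be the set of bad inputs, with $|S|=k\geq1$. By (\ref{dominate}) it suffices to show that (\ref{pS}) is at least $p_0\,k!/N^k$ whenever $V$ is invertible. Let $X$ consist of the columns $S$ of $V$, and $W$ of the rows $S$ of $V^{-1}$, so that $WX=I_k$. Jacobi's identity gives $|\det V_{T^c,S^c}|=|\det V|\,|\det W_T|$, where $W_T$ consists of the columns $T$ of $W$. So (\ref{pS}) equals $p_0Z$, with
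\[
Z=\sum_{|T|=k}|\det W_T|^2\,\per\big(|X_{tj}|^2\big)_{t\in T,\,j\leq k}.
\]

By the Cauchy--Binet formula, $Z$ is the coefficient of $x_1\cdots x_k$ in
\[
g(x)=\det(WYW^\dagger),\qquad Y=\diag\Big(\sum_jx_j|X_{tj}|^2\Big)_{t\leq N}.
\]
This is the determinant of a linear combination of $k$ positive semidefinite $k\times k$ matrices. For such polynomials, Gurvits's mixed discriminant inequality \cite{gurvits} states that
\[
Z\geq\frac{k!}{k^k}\inf_{x>0}\frac{g(x)}{x_1\cdots x_k}.
\]

Fix $x>0$, and invert $Y$ on its support, outside which the rows of $X$ vanish. From $(WY^{1/2})(Y^{-1/2}X)=I_k$, the Cauchy--Binet and Cauchy--Schwarz inequalities give $g(x)\det(X^\dagger Y^{-1}X)\geq1$. The positive matrix $\diag(\sqrt x)X^\dagger Y^{-1}X\diag(\sqrt x)$ has trace at most $N$, hence determinant at most $(N/k)^k$. So $g(x)\geq(k/N)^kx_1\cdots x_k$, and $Z\geq k!/N^k$. $\square$\\

No measurement of any kind has error below $r^N/2$, since with probability $r^N$ no particle is bad. For $r>\frac12$, summing a geometric series shows that $P^F$ is within the constant factor $r/(2r-1)$ of this bound. For $r<\frac12$, the choice of statistics matters exponentially.\\

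\textbf{Separation Theorem} --- \emph{Let $P^B$ be the error probability of bosons against orthogonal noise in any balanced static network, with any number of ports and any decision rule. For every $k\leq N$,
\begin{equation}\label{boson}
P^B\geq\frac{\theta_k}4e^{\Gamma_k},\qquad\Gamma_k=\frac3{5N^2}\sum_{j=1}^k(j-1)(N-j).
\end{equation}
Consequently, for fixed $r<\frac12$ and $\delta=(1-2r)/(1-r)$,
\begin{equation}\label{ratio}
\frac{P^B}{P^F}\geq\exp\Big[\frac{\delta^2(3-2\delta)}{10}N-O(\ln N)\Big].
\end{equation}}

For fully distinguishable particles, the fermionic exponent is exactly $1$, while the exponent of balanced bosonic networks is at most $9/10$.

\emph{Proof.} We bound the information gained from each successive detection. Put $u_m=|U_{mi}|^2$ and $c_m=\sum_iU_{mi}a_i$, where $a_i$ annihilates a boson in input $i$. For aligned bosons, the first $n$ entries of the list have probability
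\[
p_0^{(n)}(m_1,\dots,m_n)=\frac{(N-n)!}{N!}\big\|c_{m_n}\cdots c_{m_1}|1,\dots,1\rangle\big\|^2 .
\]
Expanding the product shows that this is also the distribution produced by $n$ aligned bosons in a uniformly random set of inputs, as in Ref.~\cite{clifford}.

Let $q_k$ be the distribution of the list given that exactly $k$ particles are bad. Bad particles land independently according to $u$, whichever inputs they come from. Hence $q_k$ is the average, over sets $T$ of $k$ positions, of
\[
p_0^{(N-k)}(\mathbf m_{T^c})\prod_{t\in T}u_{m_t}.
\]
Convexity of the relative entropy, the symmetry of $p_0$ and the chain rule give
\begin{equation}\label{chain}
D(p_0\|q_k)\leq\sum_{j=1}^kD_j .
\end{equation}
Here $D_j$ is the mean relative entropy between $u$ and the conditional distribution of the next port under $p_0$, when $j$ particles remain:
\[
D_j=\mathbb E_{p_0}\ln\frac{p_0(m_{N-j+1}\,|\,m_1,\dots,m_{N-j})}{u_{m_{N-j+1}}}.
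\]

Let $|b\rangle\propto c_{m_{N-j}}\cdots c_{m_1}|1,\dots,1\rangle$ be the normalized state of those $j$ particles. It lies in the space $\mathcal H_j$ spanned by the configurations with $j$ singly occupied inputs. The average of $|b\rangle\langle b|$ is maximally mixed on $\mathcal H_j$, because the maps $B\mapsto\sum_mc_mBc_m^\dagger$ and $B\mapsto\sum_ia_iBa_i^\dagger$ coincide.

The compression of $c_m^\dagger c_m$ to $\mathcal H_j$ is $Nu_m\Lambda_m$, where $\Lambda_m\geq0$ is equivalent, by a diagonal unitary, to
\[
\Lambda=(j+A)/N .
\]
Here $A$ is the adjacency matrix of the Johnson graph, which joins two $j$-element sets if they differ by one exchange. The next port is $m$ with probability $u_m\ell_mN/j$, where $\ell_m=\langle b|\Lambda_m|b\rangle$. Convexity of $\ell\ln\ell$ now gives
\begin{align}
D_j&=\ln\frac Nj+\frac Nj\sum_mu_m\,\mathbb E(\ell_m\ln\ell_m)\nonumber\\
&\leq\ln\frac Nj+\frac Nj\tr(\Lambda\ln\Lambda)=\ln\frac Nj+\langle\ln\Lambda\rangle .\label{Dj}
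\end{align}
We have written $\tr$ for the normalized trace, so that $\tr\Lambda=j/N$, and $\langle f\rangle=\tr[\Lambda f(\Lambda)]/\tr\Lambda$. The latter is an average over the positive eigenvalues of $\Lambda$.

The graph has degree $\kappa=j(N-j)$. Adjacent vertices have $N-2$ common neighbours. Each vertex has $\kappa(\kappa-N+1)/4$ vertices at distance two, and shares four neighbours with each. Counting closed walks gives
\begin{gather*}
\tr A=0,\qquad\tr A^2=\kappa,\qquad\tr A^3=\kappa(N-2),\\
\tr A^4=5\kappa^2+\kappa(N^2-8N+8).
\end{gather*}
Substituting $\Lambda=(j+A)/N$, we obtain
\begin{gather*}
\langle\Lambda\rangle=1,\qquad s:=\langle(\Lambda-1)^2\rangle=\frac{2(j-1)(N-j)}{N^2},\\
\langle(\Lambda-1)^3\rangle=s\,(1-4/N).
\end{gather*}
In particular $\langle(\Lambda-1)^2(2\Lambda+1)\rangle\leq5s$.

For $\ell>0$,
\[
\ln\ell\leq\ell-1-\frac{3(\ell-1)^2}{2(2\ell+1)},
\]
since the right side minus the left vanishes at $\ell=1$ and has derivative $(\ell-1)^3/[\ell(2\ell+1)^2]$. If $s>0$, the Cauchy--Schwarz inequality then gives
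\[
\langle\ln\Lambda\rangle\leq-\frac32\Big\langle\frac{(\Lambda-1)^2}{2\Lambda+1}\Big\rangle\leq-\frac32\,\frac{s^2}{5s}=-\frac{3s}{10}.
\]
The final bound also holds when $s=0$. With (\ref{chain}) and (\ref{Dj}) we conclude that
\[
D(p_0\|q_k)\leq\ln(N^k/k!)-\Gamma_k .
\]

Now $p_1\geq w_kq_k$, so $\min(p_0,p_1)\geq w_k\min(p_0,q_k)$. The Bretagnolle--Huber inequality \cite{bh}, $\sum\min(p,q)\geq\frac12e^{-D(p\|q)}$, yields (\ref{boson}).

For $0<r<\frac12$ we have $\theta_{k+1}/\theta_k=(1-k/N)(1-r)/r$, so $\theta_k$ is largest at some $k=\delta N+O(1)$. For $r=0$ it is largest at $k=N$. At this $k$ we have $P^F\leq\frac12(N+1)\theta_k$ and $\Gamma_k=N\delta^2(3-2\delta)/10+O(1)$, which proves (\ref{ratio}). $\square$\\

The origin of the gap is visible in (\ref{Dj}). For fermions in a balanced network, the operator corresponding to $\Lambda$ is the occupation number of one mode. It is a projector, so $\langle\ln\Lambda\rangle=0$. For bosons $\Lambda$ has the same first two moments, but its nonzero eigenvalues are spread out, and information is lost at all but the first and last detections \footnote{A different separation between the two statistics, concerning nonlocality, is given in Ref.~\cite{nonlocal}.}.

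Some questions remain open. We have not determined the bosonic exponent, even for qubits. The Separation Theorem does not cover unbalanced or adaptive bosonic networks. The multiports in the Exponent Theorem come from an averaging argument, and we do not know whether the factor of order $N$ in (\ref{qubit}) is necessary.

The resource identified in Refs.~\cite{omar,bose} can nevertheless now be measured. Fermionic statistics tests purity at the full quantum rate exactly when one eigenvalue carries at least half of the weight. Below that threshold it falls short by a known amount, which no feed-forward recovers. The equal performance of fermions and bosons at a two-port beam splitter gives way, in large balanced multiports, to an exponential advantage for fermions.

\end{document}
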